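\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\cZ{\mathcal Z}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\oM{\overline{\mathcal M}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\al{\alpha}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\vir{\mathrm{vir}}
\def\ev{\mathrm{ev}}
\def\ch{\mathrm{ch}}
\def\pt{\mathrm{pt}}
\def\Aut{\mathrm{Aut}}
\def\eset{\emptyset}
\def\lra{\longrightarrow}

\begin{document}
\title{The limit of the genus zero virtual class in a\\ normal crossings degeneration}
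\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a projective degeneration whose central fiber is supported on a simple normal crossings divisor, we prove a closed formula for the limit of the virtual class of genus zero stable maps in the smooth fibers. The formula holds in the Chow group of the space of stable maps into the central fiber. It is a finite sum over rooted trees. The vertices carry the ordinary virtual classes of the strata, and the edges carry explicit polynomials. No relative or logarithmic moduli space appears, and the central fiber may be non-reduced. The proof rests on a cycle-level quantum Lefschetz theorem for divisors that need not be nef. We compare the result with the logarithmic degeneration formula and compute an example.
\end{abstract}
\tableofcontents

%--------------------------------------------------------------------
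\section{Introduction}\label{intro_s}

Throughout this paper, a \textbf{normal crossings degeneration} is a flat projective morphism
\begin{equation}\label{pi_e}
\pi\colon \cZ\lra B
\end{equation}
from a smooth complex variety to a smooth affine curve, smooth away from a point $0\in B$, whose central fiber
$$
\cZ_0=\sum_{i\in\cI}m_iX_i
$$
is supported on a simple normal crossings (or \textbf{SNC}) divisor. It is \textbf{semistable} if all $m_i=1$. We write
$$
X_I=\bigcap_{i\in I}X_i\quad (I\subset\cI),\qquad X_\eset=\cZ,\qquad x_i=c_1(\cO_\cZ(X_i)).
$$
A stratum $X_I$ may be empty or disconnected. All Chow groups have rational coefficients.\\

\noindent
For $V\subset\cZ$ and $A\in H_2(\cZ,\Z)$, let $\oM_{0,n+1}(V,A)$ be the space of genus zero stable maps into $V$ whose class in $\cZ$ is $A$, with marked points labeled $0,\ldots,n$. We assume $A\neq0$ or $n\geq2$. A smooth fiber $\cZ_\la$ has trivial normal bundle, and $H^1(\cO)=0$ on a genus zero curve. Hence the Gysin map of the point $\la\in B$ takes the virtual class of $\oM_{0,n+1}(\cZ,A)$ to that of $\oM_{0,n+1}(\cZ_\la,A)$; see \cite{KKP}. The \textbf{limit class} is
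\begin{equation}\label{lim_e}
[\oM_{0,n+1}(\cZ_0,A)]^{\lim}=0^!\,[\oM_{0,n+1}(\cZ,A)]^\vir\in A_*\big(\oM_{0,n+1}(\cZ_0,A)\big).
\end{equation}
Since $0^!$ kills cycles supported over $0$, this class depends only on the virtual class away from the central fiber; it is its specialization in the sense of \cite[Sec.~20.3]{Fu}. Two basic questions are:
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item \textit{which cycle of stable maps into $\cZ_0$ is the limit class?}
\item \textit{can this cycle be written down from moduli spaces of maps into the pieces of $\cZ_0$ and their virtual classes?}
\end{enumerate}
These are cycle-theoretic forms of the questions with which Farajzadeh Tehrani opens \cite{FT}. He leaves the second one open, and gives examples showing what stands in the way once $\cZ_0$ has triple intersections.\\

\noindent
When $\cZ_0$ is the union of two smooth components, the formula of Jun Li \cite{Li} answers both questions in terms of relative stable maps; see \cite{LR,IP} for the symplectic versions. In general, Abramovich--Chen--Gross--Siebert \cite{ACGS} write the limit as a sum, over rigid tropical curves, of virtual classes of spaces of log maps. Gluing formulas for these terms use exploded curves \cite{P}, expansions \cite{R}, or punctured maps \cite{ACGS2}. In each case the pieces are invariants of a new kind, which then have to be computed. For a smooth divisor, relative invariants can be recovered from absolute ones by recursive procedures \cite{Ga,MP,HLR}; see also \cite{WY}. The strongest general result in this direction is due to Maulik--Ranganathan \cite{MR}: in every genus, the \emph{cohomological} Gromov--Witten classes of $\cZ_\la$ lie in the tautological span of those of the strata $X_I$. Their argument goes through logarithmic theory and does not produce a formula. Explicit gluing identities are known for degenerations of toric complete intersections \cite{DKY}.\\

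\noindent
The goal of this paper is to answer both questions in genus zero, for every degeneration (\ref{pi_e}), by a closed formula that involves only the ordinary spaces of stable maps into the strata. For an effective class $A$, let
$$
d_i(A)=X_i\cdot A,\qquad N(A)=\{i\in\cI\colon d_i(A)<0\}.
$$
We say $A$ is \textbf{balanced} if all $d_i(A)$ are zero. Since $\sum m_id_i(A)=0$, this happens if and only if $N(A)=\eset$. Every curve in a smooth fiber is balanced. For $I\subset\cI$, define
\begin{equation}\label{P_e}
P_{I,A}(z)=\prod_{i\in I-N(A)}\ \prod_{k=1}^{d_i(A)}(x_i+kz)\ \cdot\prod_{i\in N(A)-I}\ \prod_{k=1}^{-d_i(A)-1}(x_i-kz).
\end{equation}

\begin{definition}\label{tree_dfn}
An \textbf{admissible tree} for $(A,n)$ is a finite tree $\Gamma$ with legs $0,\ldots,n$, together with a class $A_v$ (effective or zero) and a subset $I_v\subset\cI$ for each vertex $v$. The vertex $r$ carrying the leg $0$ is the \textbf{root}, and $A^v$ denotes the sum of the classes of $v$ and of all vertices beyond $v$, as seen from $r$. We require that
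\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $A^r=A$, and each vertex with $A_v=0$ has at least three legs and edges in total;
\item $I_r$ consists of a single index $i(\Gamma)$;
\item for $v\neq r$, the class $A^v$ is not balanced and $I_v=N(A^v)$.
\end{enumerate}
\end{definition}

\noindent
There are finitely many admissible trees. Let $\oM_v$ be the space of genus zero stable maps into $X_{I_v}$ of class $A_v$, marked by the legs and edges at $v$. Let $e$ be an edge joining $v$ to the vertex $v'$ that is closer to the root. We impose on the two corresponding marked points the regular embedding
\begin{equation}\label{edge_e}
X_{I_v\cup I_{v'}}\lra X_{I_v}\times X_{I_{v'}}.
\end{equation}
Doing so for all edges cuts out a substack $\oM_\Gamma\subset\prod_v\oM_v$. The Gysin pullback of $\prod_v[\oM_v]^\vir$ is a class $[\oM_\Gamma]^\vir$, and gluing defines a finite map
$$
\xi_\Gamma\colon\oM_\Gamma\lra\oM_{0,n+1}(\cZ_0,A).
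$$
Let $\psi$ and $\psi'$ be the cotangent classes at $e$ on $\oM_v$ and $\oM_{v'}$. The \textbf{edge factor} is the polynomial
\begin{equation}\label{K_e}
K_e=\frac{P(\psi)-P(-\psi')}{\psi+\psi'},\qquad P=P_{I_{v'},A^v},
\end{equation}
where the classes $x_i$ are evaluated at the node.

\begin{theorem}\label{Main_th}
For every normal crossings degeneration and every balanced class $A$,
\begin{equation}\label{Formula_e}
[\oM_{0,n+1}(\cZ_0,A)]^{\lim}=\sum_{\Gamma}\frac{m_{i(\Gamma)}}{|\Aut(\Gamma)|}\ \xi_{\Gamma*}\Big(\prod_eK_e\cap[\oM_\Gamma]^\vir\Big)
\end{equation}
in $A_*(\oM_{0,n+1}(\cZ_0,A))$, where the sum is over the admissible trees for $(A,n)$.
\end{theorem}

\noindent
Over a small disk around $0$, the total space retracts onto $\cZ_0$. So classes on $\cZ_0$ specialize to nearby fibers, and integrating (\ref{Formula_e}) gives the following.

\begin{corollary}\label{Num_cr}
For all $\gamma_a\in H^*(\cZ_0)$ and $k_a\geq0$,
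$$
\big\langle\tau_{k_0}(\gamma_0),\ldots,\tau_{k_n}(\gamma_n)\big\rangle^{\cZ_\la}_{0,A}
=\sum_\Gamma\frac{m_{i(\Gamma)}}{|\Aut(\Gamma)|}\int_{[\oM_\Gamma]^\vir}\prod_eK_e\prod_{a=0}^n\psi_a^{k_a}\ev_a^*\gamma_a .
$$
After a K\"unneth decomposition of the classes of the embeddings (\ref{edge_e}), each term is a sum of products of absolute descendant invariants of the strata.
\end{corollary}

\noindent
In the semistable case, the right-hand side of (\ref{Formula_e}) is the pushforward of the logarithmic virtual class; see Proposition~\ref{log_prp}. Insertions from the vanishing cohomology are treated in Proposition~\ref{van_prp}.\\

\noindent
The idea of the proof is to allow unbalanced curves and to treat all strata at once. We construct one generating series whose hypergeometric modifications lie on the Givental cones of all the $X_I$; see Theorem~\ref{SNC_th}. Its coefficient in a class $A$ is computed on the stratum $X_{N(A)}$, in which an irreducible curve of that class would have to lie. The agreement between neighboring strata is a quantum Lefschetz theorem that runs in both directions. It passes from a variety to a divisor in classes of non-negative degree, and from the divisor to the variety in classes of negative degree; see Theorem~\ref{Lef_th}.\\

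\noindent
Several ingredients have well-known sources. The hypergeometric modifications are those of Coates--Givental \cite{CG} and \cite{CCIT}, and Lemma~\ref{flow_lm} is a cycle-level form of their results. The residue recursion is due to Givental \cite{Gi} and Brown \cite{Br}. The deformation to the normal cone is used as a master space by Fan--Lee \cite{FL} and Iritani \cite{Ir}. Series with the divisibility properties of Definition~\ref{pair_dfn} occur in the relative mirror theorem \cite{FTY} and in Wang's quantum Lefschetz theorem without convexity \cite{W}.

\begin{remark}
We do not obtain a formula in positive genus; Remark~\ref{genus_rmk} explains the obstacle. The proof is algebraic, and does not cover the non-projective K\"ahler degenerations allowed in \cite{FT}.
\end{remark}

%--------------------------------------------------------------------
\section{Cycle-valued $J$-functions}\label{J_s}

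In this section, we set up a version of Givental's formalism that remembers the whole stable map and not only its value at one point. We use the standard properties of virtual classes under forgetting a point and splitting a node \cite{B}.\\

\noindent
Fix $n$, an ample class on $\cZ$, and an integer $C$ such that $|d_i(A)|\leq C\deg A$ for all effective $A$ and all $i$. A \textbf{type} is a pair $\al=(A,S)$, where $A$ is effective or zero and $S\subset\{1,\ldots,n\}$. Put $|\al|=\deg A+|S|$. Types are added when their sets $S$ are disjoint; terms in which these sets overlap are always discarded. We write $d_i(\al)$, $N(\al)$, $P_{I,\al}$ for $d_i(A)$, $N(A)$, $P_{I,A}$. Let
$$
\cM_\al=\oM_{0,\{0\}\cup S}(\cZ,A),
$$
and let $\cM_\al=\cZ$ for the unstable types $0=(0,\eset)$ and $(0,\{a\})$. The stack $\cM_\al$ maps to $\cZ$ by $\ev_0$.\\

\noindent
A \textbf{target} is a smooth variety $V$, projective over an affine variety, with a morphism to $\cZ$. We set
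$$
\cC(V)_\al=A_*(\cM_\al\times_\cZ V).
$$
Chern classes on $V$ act nilpotently on these groups. A closed embedding $\iota\colon V'\to V$ of targets gives maps $\iota_*$ and $\iota^!$, which satisfy the usual projection, base change and self-intersection formulas.\\

\noindent
In Section~\ref{Lef_s} we need a target containing curves that are contracted in $\cZ$, and we count these with an extra variable $y$. An \textbf{order} is a pair $(\al,k)$ with $k\geq-C|\al|$. A \textbf{series} is a formal sum
$$
f=\sum y^kf_{\al,k},\qquad f_{\al,k}\in\cC(V)_\al[z,z^{-1}].
$$
Each curve class $\beta$ in $V$ is given a non-zero order $((A,\eset),k)$, additively, where $A$ is its image in $\cZ$. Unless stated otherwise, $k=0$ and we omit it. An order has finitely many summands.\\

\noindent
Suppose $c_j\in\cC(V)_{\al_j}$ for $j=1,\ldots,\ell$, and $\theta$ is an operational class on $\oM=\oM_{0,\ell+1}(V,\beta)$. The Gysin pullback of $(\theta\cap[\oM]^\vir)\times c_1\times\cdots\times c_\ell$ by the diagonal of $V^\ell$ is a cycle on $\oM\times_{\cZ^\ell}\prod_j\cM_{\al_j}$. Given a point of this stack, project the first curve to $\cZ$, glue its $j$-th marked point to the point $0$ of the $j$-th curve, and stabilize. If $\al_j=(0,\{a\})$, we instead label that marked point by $a$; if $\al_j=0$, we forget it. Together with $\ev_0\colon\oM\to V$, this defines a proper map to $\cM_\al\times_\cZ V$, where $\al$ is the total type. The pushforward is the \textbf{comb}
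$$
\langle c_1,\ldots,c_\ell\,;\,\theta\rangle_\beta\in\cC(V)_\al
$$
with \textbf{handle} $\oM$ and \textbf{teeth} $c_j$. Its order is the sum of the orders of $\beta$ and of the teeth. A power of $\psi$ written in the $j$-th slot means a power of $\psi_j$ on the handle.\\

\noindent
Two properties follow from \cite{B} and the compatibility of Gysin maps with proper pushforward. First, restricting the handle to a boundary divisor gives a comb one of whose teeth is itself a comb. Second, a tooth of type $0$ is an ordinary insertion, so the string and divisor equations hold for it.

\begin{definition}
For a series $t(z)$ that is polynomial in $z$ and has no term of order $0$, let
\begin{equation}\label{J_e}
J_V(t)=z+t(z)+\sum_{\beta,\ell}\frac1{\ell!}\Big\langle t(-\psi),\ldots,t(-\psi)\,;\,\frac1{z-\psi_0}\Big\rangle_\beta .
\end{equation}
The sum is over stable $(\beta,\ell)$, and the first term means $z[V]$ in order $0$. The set of all $J_V(t)$ is the \textbf{cone} $\cL_V$. For any series $f$ whose term of order $0$ is $z$, with polynomial part $[f]_+$, the \textbf{defect} of $f$ is
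$$
\partial_V(f)=f-J_V([f]_+-z).
$$
It involves only negative powers of $z$, and vanishes if and only if $f\in\cL_V$.
\end{definition}

\noindent
We also allow terms of order $0$ in $t$ if they are divisible by an auxiliary formal variable. A constant handle has at least two teeth. Therefore,
\begin{equation}\label{tri_e}
\begin{minipage}{0.85\textwidth}
\textit{the polar part of $J_V(t)$ in a given order depends only on the terms of $t$ whose orders are proper summands of that order.}
\end{minipage}
\end{equation}

\noindent
Let $L$ be a line bundle on $V$, with $x=c_1(L)$. On a handle, we denote the universal curve by $\varpi$, its sections by $p_j$, and the pullback of $L$ again by $L$. Let $e_\mu$ be the multiplicative class equal to $\mu+x$ on a line bundle with first Chern class $x$. Inserting $e_\mu(R\varpi_*L(-p_0))^{-1}$ in each comb of (\ref{J_e}) defines $J_V^{L,\mu}$ and the \textbf{twisted cone} $\cL_V^{L,\mu}$. Here the coefficients are Laurent series in $\mu^{-1}$, and (\ref{tri_e}) still holds.\\

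\noindent
For $d<0$, the symbol $\sum_{j=1}^d$ means $-\sum_{j=d+1}^0$, and similarly for other ranges. We put
$$
[a]_m=\prod_{j=1}^m\frac1{a+jz}\quad(m\geq0),\qquad [a]_m=\prod_{j=m+1}^0(a+jz)\quad(m<0).
$$
For a power series $\sigma$ and a $K$-theory class $E$, let
$$
\sigma(E)=\sum_k\sigma^{(k)}(0)\,\ch_k(E),\qquad \varphi_d(x,z)=\sum_{j=1}^d\sigma(x+jz).
$$

\begin{lemma}\label{ch_lm}
Let $e_1,\ldots,e_\ell\in\Z$ and $d=L\cdot\beta+\sum e_j$. As operators on $[\oM_{0,\ell+1}(V,\beta)]^\vir$,
\begin{align*}
\varphi_d(\ev_0^*x,\psi_0)={}&\sigma\big(R\varpi_*L(-p_0)\big)+\sum_{j=1}^\ell\varphi_{e_j}(\ev_j^*x,-\psi_j)\\
&+\sum_T\xi_{T*}\,\frac{\varphi_{d_T}(x,\psi)-\varphi_{d_T}(x,-\psi')}{\psi+\psi'}\,.
\end{align*}
The last sum is over the stable splittings $T$ of the curve into a part containing $p_0$ and a \textbf{tail}. The number $d_T$ is the degree of $L(\sum e_jp_j)$ on the tail, $x$ is evaluated at the node, and $\psi$, $\psi'$ are the cotangent classes at the node on the tail and on the other part, respectively.
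\end{lemma}

\begin{proof}
By taking homogeneous parts, we may assume $\sigma=\exp$. The bundle $L$ is a ratio of two very ample bundles. By the splitting property of the virtual class, it is thus enough to treat a product of two projective spaces. Then $\oM$ is a smooth Deligne--Mumford stack, and the gluing map $\xi_T$ is finite and unramified, with normal bundle of class $-\psi-\psi'$.

Put $L'=L(\sum e_jp_j)$. Filtering by the order of the pole at $p_j$ shows that the first two terms on the right add up to $\ch\,R\varpi_*L'(-p_0)$.

List the splittings as $T_1,\ldots,T_N$, so that a tail of kind $T_b$ can be properly contained in a tail of kind $T_a$ only if $a<b$. Two tails of the same kind on one curve are disjoint. Hence the tails of kind $T_a$ form an embedded Cartier divisor $\mathbf T_a$ in the universal curve. Comparing degrees on all components, we find a line bundle $L_0$ on $\oM$ such that $L'=L^{(N)}$, where
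$$
L^{(a)}=\varpi^*L_0\otimes\cO\Big(dp_0-\sum_{b\leq a}d_{T_b}\mathbf T_b\Big).
$$
Since $\cO(-p_0)$ has no cohomology on the fibers, filtering at $p_0$ gives
$$
\ch\,R\varpi_*L^{(0)}(-p_0)=\varphi_d(\ev_0^*x,\psi_0).
$$

Fix $a$, and write $d'=d_{T_a}$. The bundle $\cO(-\mathbf T_a)|_{\mathbf T_a}$ is a pullback twisted by the attaching node, and its fiber at this node has class $\psi'$. Thus the direct image of its $j$-th power has Chern character $e^{j\psi'}\sum_{i=0}^je^{i\psi}$. The bundle $L^{(a-1)}$ has degree zero on each component of a tail of kind $T_a$, so it is a pullback along $\mathbf T_a$. Its class there is $x-d'\psi'$, because no $\mathbf T_b$ with $b>a$ passes through the attaching node. Filtering by powers of $\cO(-\mathbf T_a)$ and applying Grothendieck--Riemann--Roch to $\xi_{T_a}$, we see that passing from $L^{(a-1)}$ to $L^{(a)}$ changes the Chern character by
$$
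-\xi_{T_a*}\Big(\frac{e^{\psi+\psi'}-1}{\psi+\psi'}\ e^{x-d'\psi'}\sum_{j=0}^{d'-1}e^{j\psi'}\sum_{i=0}^je^{i\psi}\Big)
=-\xi_{T_a*}\,\frac{\sum_{j=1}^{d'}(e^{x+j\psi}-e^{x-j\psi'})}{\psi+\psi'}\,.
$$
The equality is a telescoping sum if $d'\geq0$. It holds for all $d'$, since both sides are polynomial in $d'$ in each degree. Summing over $a$ proves the lemma.
\end{proof}

\begin{lemma}\label{flow_lm}
Let $\delta$ be an additive integer-valued function on orders that equals $L\cdot\beta$ on each curve class $\beta$ of $V$. We let $\delta$ act on a series term by term. If $f\in\cL_V$ and $\ve$ is a formal variable, then
$$
e^{\ve/z}f\in\cL_V,\qquad e^{\ve(x/z+\delta)}f\in\cL_V,\qquad [\mu+x]_\delta\,f\in\cL_V^{L,\mu}.
$$
\end{lemma}

\begin{proof}
We consider three operators $\Phi$, each with a family of functions $J^\ve$. For $\Phi=1/z$ and $\Phi=x/z+\delta$, let $J^\ve=J_V$. For $\Phi=\varphi_\delta(x,z)$ with $\sigma(x)=-\log(1+x/\mu)$, let $J^\ve$ be obtained by inserting $\exp(\ve\,\sigma(R\varpi_*L(-p_0)))$ in (\ref{J_e}). We claim that in all three cases
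\begin{equation}\label{inf_e}
\Phi g=(\partial_\ve J^\ve)(t)+dJ^\ve_t\big([\Phi g]_+\big)\qquad\text{for }g=J^\ve(t),
\end{equation}
where $dJ^\ve_t$ is the derivative in $t$. The polynomial parts of the two sides agree.

In the first case $[\Phi g]_+=1+[t/z]_+$, and the equality of the polar parts is the string equation. In the second case $[\Phi g]_+=x+[xt/z]_++\delta t$, and it is the divisor equation. In the third case, the polar part of $\Phi g$ is obtained by inserting $\varphi_\delta(\ev_0^*x,\psi_0)$ in the combs, and
$$
[\Phi g]_+=\Phi t+\sum_{\beta,\ell}\frac1{\ell!}\Big\langle t(-\psi),\ldots,t(-\psi)\,;\,\frac{\varphi_\delta(\ev_0^*x,z)-\varphi_\delta(\ev_0^*x,\psi_0)}{z-\psi_0}\Big\rangle_\beta ,
$$
with the twisting class understood. Apply Lemma~\ref{ch_lm}, taking $e_j$ to be the value of $\delta$ on the $j$-th tooth. Its first term gives $\partial_\ve J^\ve$. Its second and third terms give $dJ^\ve_t$ of the two summands of $[\Phi g]_+$. Here we use that $R\varpi_*L(-p_0)$ restricts on a boundary divisor to the sum of the corresponding classes of the two parts. This proves (\ref{inf_e}).

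Now let $f(\ve)=e^{\ve\Phi}f$, $t(\ve)=[f(\ve)]_+-z$, and $E=f(\ve)-J^\ve(t(\ve))$. By (\ref{inf_e}),
$$
\partial_\ve E=\Phi E-dJ^\ve_{t(\ve)}\big([\Phi E]_+\big).
$$
This equation is linear in $E$, and $E=0$ at $\ve=0$. So $E=0$, which proves the first two statements. In the third case everything is polynomial in $\ve$ modulo any power of $\mu^{-1}$, so we may set $\ve=1$. Finally, multiply each term by $\mu^{-\delta}$. Since $R\varpi_*L(-p_0)$ has rank $L\cdot\beta$, this turns the twisting class into $e_\mu^{-1}$. It also turns $e^\Phi$ into $[\mu+x]_\delta$.
\end{proof}

%--------------------------------------------------------------------
\section{Proof of the Lefschetz theorem}\label{Lef_s}

Throughout this section, let $W\subset\cZ$ be a smooth closed subvariety and $\iota\colon D\to W$ a smooth divisor. We also write $D$ for its class. Let $d$ be an additive function on types such that $|d(\al)|\leq C|\al|$ and $d$ equals the intersection number with $D$ on curves in $W$. In the application, $W=X_I$, $D=X_{I\cup\{j\}}$, and $d=d_j$.

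\begin{definition}\label{pair_dfn}
Let $f=\sum f_\al$ and $h=\sum h_\al$ be series on $W$ and $D$, with $f_0=z$ and $h_0=z$. They form a \textbf{Lefschetz pair} if for every $\al$, with $d=d(\al)$,
$$
h_\al=\prod_{j=1}^d(D+jz)\ \iota^!f_\al\quad\text{if }d\geq0,\qquad
f_\al=\prod_{j=1}^{-d-1}(D-jz)\ \iota_*h_\al\quad\text{if }d<0.
$$
\end{definition}

\begin{theorem}\label{Lef_th}
Let $(f,h)$ be a Lefschetz pair. Suppose $\partial_W(f)$ and $\partial_D(h)$ vanish in all types $\al'$ with $|\al'|<|\al|$.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item If $d(\al)\geq0$ and $\partial_W(f)_\al=0$, then $\partial_D(h)_\al=0$.
\item If $d(\al)<0$ and $\partial_D(h)_\al=0$, then $\partial_W(f)_\al=0$.
\end{enumerate}
\end{theorem}

\noindent
We build from $(f,h)$ an explicit equivariant series on the deformation to the normal cone, and compare it with a true point of the cone of that space. A non-zero defect would force a pole in the equivariant parameter.\\

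\noindent
Let $M$ be the blowup of $W\times\A^1$ along $D\times0$, with projection $\rho\colon M\to W$. Let $\C^*$ scale $\A^1$; in this section $\la$ denotes its tangent weight. Let $E_1\cong W$ be the strict transform of $W\times0$, $E_2$ the exceptional divisor, and $E_3$ the strict transform of $D\times\A^1$. The fixed locus is the disjoint union of $E_1\cong W$ and $E_2\cap E_3\cong D$. With $w=\la-D$, the equivariant classes of these divisors restrict as
\begin{equation}\label{weights_e}
(E_1,E_2,E_3)|_W=(w,D,0),\qquad (E_1,E_2,E_3)|_D=(0,\la,-w).
\end{equation}
The complete invariant curves outside the fixed locus are the fibers of the $\P^1$-bundle $E_2\to D$. Their tangent weights are $w$ at $W$ and $-w$ at $D$.

We give a curve in $M$ the exponent $k=E_3\cdot\beta$. So $k=0$ for curves in $W$, $k=D\cdot\beta$ for curves in $D$, and $k=1$ for a fiber of $E_2$. The definitions of Section~\ref{J_s} apply to $M$ with equivariant Chow groups $\cC_{\C^*}(M)$, except that the coefficients of a series are now Laurent series in $z^{-1}$. Any $c\in\cC_{\C^*}(M)_\al$ has restrictions satisfying
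\begin{equation}\label{GKM_e}
c|_W\in\cC(W)_\al[\la],\qquad c|_D\in\cC(D)_\al[\la],\qquad c|_D-\iota^!(c|_W)\in w\,\cC(D)_\al[\la].
\end{equation}
The last assertion follows from the projective bundle formula for $E_2$: the restriction of $c$ to $E_2$ is $c'+c''E_1$, with $c',c''\in\cC(D)_\al[\la]$.\\

\noindent
For $m\geq1$, let
$$
b_m=\frac{(-1)^{m-1}\prod_{j=1}^{m-1}(D+jw/m)}{(m!)^2\,(w/m)^{2m-1}}\,.
$$

\begin{lemma}\label{loc_lm}
Let $F=J_M(t)$. Each coefficient of $F|_W$ and of $F|_D$ is a rational function of $z$ and $\la$. Expanded in $\la^{-1}$, these satisfy
\begin{align}
F|_W&=J_W^{\cO(-D),\,\la}\Big(t|_W-\sum_{m\geq1}y^m\,\iota_*\frac{b_m\,F|_D(-w/m)}{z+w/m}\Big),\label{locW_e}\\
F|_D&=J_D^{\cO(D),\,-\la}\Big(t|_D+\sum_{m\geq1}y^m\,\frac{\la b_m\,(\iota^!F|_W)(w/m)}{z-w/m}\Big),\label{locD_e}
\end{align}
where $F|_D(-w/m)$ and $(\iota^!F|_W)(w/m)$ denote values at the indicated $z$.
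\end{lemma}

\begin{proof}
This is virtual localization \cite{GP} on the handles, organized as in \cite{Gi,Br}. A fixed stable map consists of curves in $W$ and $D$, joined by covers of fibers of $E_2$ that are totally ramified at both ends.

The covers of degree $m$ form a $\mu_m$-gerbe over $D$. On such a cover, the moving weights of $H^0$ of the relative tangent bundle of $E_2\to D$ are $jw/m$ with $0<|j|\leq m$. By (\ref{weights_e}), the weights of $H^1$ of $\cO(E_2)$ are $D+jw/m$ with $0<j<m$. So the cover contributes
$$
\frac1m\cdot\frac{\prod_{j=1}^{m-1}(D+jw/m)}{(-1)^m(m!)^2(w/m)^{2m}}=-\frac{b_m}w\,.
$$

Restricting to $W$ or to $D$ selects the fixed maps whose point $0$ lies over that locus. It multiplies their contributions by the Euler class of the normal bundle, which is $w$ or $-\la w$, respectively.

Suppose the point $0$ is an end of a cover of degree $m$. Then $\psi_0=-w/m$ over $W$, and $\psi_0=w/m$ over $D$. Everything attached at the other end adds up to the restriction of $F$ to the other fixed locus, evaluated at $z=\psi_0$. The terms $z$ and $t$ of $F$ account for a free end and a marked end. This gives the two sums over $m$.

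Otherwise, the point $0$ lies on a stable curve in $W$ or $D$. This curve contributes the inverse Euler class of $R\varpi_*$ of the normal bundle twisted by $-p_0$. The trivial summand of the normal bundle of $D$ contributes $1$. Each of its other special points carries either $t(-\psi)$ or a cover. In the latter case the node contributes the same Euler class of the normal bundle and the factor $1/(\pm w/m-\psi)$, so the total insertion is the sum over $m$ at $z=-\psi$. This gives the twisted combs.

Finally, the covers are contracted in $\cZ$. Thus all these identities hold in the groups $\cC(W)$ and $\cC(D)$.
\end{proof}

\noindent
We next define the explicit series. For an order $(\al,k)$, write $d=d(\al)$ and $e=k-d$. Set
\begin{equation}\label{cand_e}
\begin{aligned}
F^W_{\al,k}&=\frac{[w]_e}{k!\,z^k}\,G_{\al,k},\qquad G_{\al,k}=\prod_{j=0}^{k-1}\big(D+(d-j)z\big)\,f_\al&&(k\geq0),\\
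F^D_{\al,k}&=\frac{[\la]_{-e}\,[-w]_k}{e!\,z^e}\,h_\al&&(e\geq0),
\end{aligned}
\end{equation}
and let these be zero if $k<0$ and $e<0$, respectively. Definition~\ref{pair_dfn} gives, for $k\geq0$,
\begin{equation}\label{G_e}
\iota^!G_{\al,k}=[D]_{-e}\,h_\al,\qquad\quad G_{\al,k}=\iota_*\Big(\prod_{j=1}^{e-1}(D-jz)\,h_\al\Big)\quad\text{if }e\geq1 .
\end{equation}

\begin{lemma}\label{global_lm}
There is a series $F^c$ on $M$, with coefficients in $\cC_{\C^*}(M)((z^{-1}))$, whose restrictions to $W$ and $D$ are the expansions of $F^W$ and $F^D$ at $z=\infty$.
\end{lemma}

\begin{proof}
For $s=2,3$, the divisor $E_s$ is smooth over $D$. Let $h^{(s)}$ be the class obtained by pulling $h_\al$ back to $E_s$ and pushing it forward to $M$. The restrictions of $h^{(2)}$ to $W$ and $D$ are $\iota_*h_\al$ and $\la h_\al$. Those of $h^{(3)}$ are $0$ and $-wh_\al$. Define
$$
F^c_{\al,k}=
\begin{cases}
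[E_1]_e\,[E_2]_{-e}\,[E_3]_k\ \rho^!\big(\prod_{j=1}^d(D+jz)f_\al\big)&\text{if }0\leq k\leq d,\\[2pt]
[E_1]_e\,[E_3]_k\,\prod_{j=1}^{e-1}(E_2-jz)\ h^{(2)}&\text{if }k>d,\\[2pt]
\prod_{j=1}^{-d-1}(E_3-jz)\ h^{(3)}&\text{if }k=d<0,
\end{cases}
$$
and $F^c_{\al,k}=0$ otherwise. Note that $[0]_m$ equals $1/(m!z^m)$ for $m\geq0$ and vanishes for $m<0$. The claim now follows from (\ref{weights_e}) and (\ref{G_e}).
\end{proof}

\begin{lemma}\label{res_lm}
Away from $z=0$, the principal parts of $F^W$ and $F^D$ are
$$
-y^m\,\iota_*\frac{b_m\,F^D(-w/m)}{z+w/m}\qquad\text{and}\qquad y^m\,\frac{\la b_m\,(\iota^!F^W)(w/m)}{z-w/m}\qquad(m\geq1),
$$
respectively.
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{j=1}^{m-1}(D+jw/m)$, and first let $z=-w/m$. The coefficient $F^W_{\al,k}$ has a pole there only if $k\geq0$ and $e\geq m$. By (\ref{G_e}), it is then $\iota_*$ of a function on $D$ with a simple pole. At this value of $z$ we have $\prod_{j=1}^{e-1}(D-jz)=\Pi\,[\la]_{m-e}$. So the residue is
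$$
\frac{\Pi\,[\la]_{m-e}\,h_\al}{(-1)^{m-1}\,m!\,(e-m)!\,k!\,z^{k+e-1}}\,.
$$
At the same point, $[-w]_{k-m}$ equals $m!\,z^{m-k}/k!$ if $k\geq0$ and vanishes if $k<0$. Hence $F^D_{\al,k-m}$ vanishes there unless $k\geq0$ and $e\geq m$, in which case its value is
$$
\frac{m!\,[\la]_{m-e}\,h_\al}{(e-m)!\,k!\,z^{k+e-2m}}\,.
$$
The residue is $-b_m$ times this value, as claimed.

Now let $z=w/m$. The coefficient $F^D_{\al,k}$ has a pole there only if $e\geq0$ and $k\geq m$. It is simple, with residue
$$
\frac{[\la]_{-e}\,h_\al}{(-1)^{m-1}\,m!\,(k-m)!\,e!\,z^{k+e-1}}\,.
$$
At this point, $[w]_{e-m}$ equals $m!\,z^{m-e}/e!$ if $e\geq0$ and vanishes if $e<0$. Also $D=\la-mz$, so that $[D]_{m-e}=[\la]_{-e}/[\la]_{-m}$ and $[\la]_{-m}=\la\Pi$. By (\ref{G_e}), $\iota^!F^W_{\al,k-m}$ vanishes there unless $e\geq0$ and $k\geq m$, in which case its value is
$$
\frac{m!\,[\la]_{-e}\,h_\al}{\la\Pi\,(k-m)!\,e!\,z^{k+e-2m}}\,.
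$$
The residue is $\la b_m$ times this value.
\end{proof}

\noindent
The formulas (\ref{cand_e}) define $F^W$ as a linear function of $f$ alone and $F^D$ as a linear function of $h$ alone. We write $F^W(f)$ and $F^D(h)$.

\begin{lemma}\label{tw_lm}
If $f\in\cL_W$, then $F^W(f)\in\cL_W^{\cO(-D),\la}$. If $h\in\cL_D$, then $F^D(h)\in\cL_D^{\cO(D),-\la}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flow_lm} with $\ve=\log(1+y)$, the series
$$
\sum_{\al,\,k\geq0}y^k\frac{G_{\al,k}}{k!\,z^k}=\sum_\al(1+y)^{D/z+d(\al)}f_\al
$$
lies on $\cL_W$. Now apply the last statement of that lemma, with $L=\cO(-D)$, $\mu=\la$, and $\delta=k-d$.

Similarly, with curves in $D$ given the exponent $k=d$, the series
$$
\sum_{\al,\,e\geq0}y^{d(\al)+e}\frac{[\la]_{-e}}{e!\,z^e}\,h_\al=(1+y)^{\la/z}\sum_\al y^{d(\al)}h_\al
$$
lies on $\cL_D$. Apply the last statement with $L=\cO(D)|_D$, $\mu=-\la$, and $\delta=k$.
\end{proof}

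\begin{proof}[Proof of Theorem~\ref{Lef_th}]
Let $F^c$ be as in Lemma~\ref{global_lm}, and let $F=J_M([F^c]_+-z)$. Let
$$
\widehat F=\big(F^W(f-\partial_Wf),\ F^D(h-\partial_Dh)\big).
$$
By Lemma~\ref{tw_lm}, the two entries of $\widehat F$ lie on the twisted cones. We regard $F$ and $F^c$ as pairs of rational functions through their restrictions. Each such function is the sum of its polar part at $z=0$ and a \textbf{regular part}. The regular part consists of the polynomial part and the principal parts at the other poles.

Put $k_0=d(\al)$ in Case (1) and $k_0=0$ in Case (2). Call an order $(\al',k)$ \textbf{early} if $|\al'|<|\al|$, or if $\al'=\al$ and $k<k_0$. All proper summands of an early order, or of $(\al,k_0)$, are early. By the hypotheses and (\ref{cand_e}), $F^c=\widehat F$ in early orders. In the order $(\al,k_0)$,
\begin{equation}\label{err_e}
F^c-\widehat F=
\begin{cases}
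\big(0,\ [-w]_{d(\al)}\,\partial_D(h)_\al\big)&\text{in Case (1)},\\
\big([w]_{-d(\al)}\,\partial_W(f)_\al,\ 0\big)&\text{in Case (2)}.
\end{cases}
\end{equation}

Consider an order that is early or equal to $(\al,k_0)$, and assume that $F=F^c$ in all its proper summands. The polynomial parts of $F$ and $F^c$ agree by the definition of $F$. Their principal parts away from $0$ agree by Lemmas~\ref{loc_lm} and~\ref{res_lm}. Thus $F$ and $F^c$ have the same regular part in this order. On the other hand, $F$ and $\widehat F$ both lie on the twisted cones and agree in all proper summands. By (\ref{tri_e}), they have the same polar part at $0$ in this order.

By induction, $F=F^c$ in all early orders, and in the order $(\al,k_0)$ the difference $F^c-F$ is the polar part at $z=0$ of (\ref{err_e}). The coefficients of this difference are restrictions of classes in $\cC_{\C^*}(M)_\al$, so they satisfy (\ref{GKM_e}).

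Suppose the defect appearing in (\ref{err_e}) is not zero, and let $c\,z^{-s}$ be its most singular term. Then $s\geq1$, and $c\neq0$ is independent of $\la$. In Case (1), the coefficient of $z^{-s}$ in $F^c-F$ is $(0,(-w)^{-d(\al)}c)$. By (\ref{GKM_e}), $c$ is divisible by $w^{d(\al)+1}$ in $\cC(D)_\al[\la]$. In Case (2), this coefficient is $(w^{d(\al)}c,0)$, so $c$ is divisible by $w^{-d(\al)}$ in $\cC(W)_\al[\la]$. In both cases $c$ is a non-zero multiple of $w$. This is impossible, because $w$ is monic of degree one in $\la$.
\end{proof}

%--------------------------------------------------------------------
\section{The degeneration formula}\label{Formula_s}

In this section, we apply Theorem~\ref{Lef_th} to all pairs of neighboring strata and deduce Theorem~\ref{Main_th}. For $I,J\subset\cI$, let
$$
T_{I,J}\colon\cC(X_J)\lra\cC(X_I)
$$
be the Gysin restriction to $X_{I\cup J}$ followed by the pushforward to $X_I$.

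\begin{theorem}\label{SNC_th}
For each type $\al\neq0$, choose $u_\al\in\cC(X_{N(\al)})_\al[z]$. There is a unique collection of series $f^I\in\cL_{X_I}$, indexed by all $I\subset\cI$, such that for all $I$ and $\al\neq0$,
\begin{equation}\label{system_e}
f^I_\al=P_{I,\al}(z)\,T_{I,N(\al)}\,f^{N(\al)}_\al\qquad\text{and}\qquad\big[f^{N(\al)}_\al\big]_+=u_\al .
\end{equation}
\end{theorem}

\begin{proof}
We argue by induction on $|\al|$, starting from $f^I_0=z$. Put $J=N(\al)$. By (\ref{tri_e}), there is exactly one choice of $f^J_\al$ with polynomial part $u_\al$ for which $\partial_{X_J}(f^J)_\al=0$. Then (\ref{system_e}) determines all $f^I_\al$. This proves uniqueness and constructs the series. It remains to show that all defects vanish.

For $j\notin I$, we claim that $(f^I,f^{I\cup\{j\}})$ is a Lefschetz pair for the divisor $\iota\colon X_{I\cup\{j\}}\to X_I$. If $d_j(\al)\geq0$, then $j\notin J$. In this case $X_j$ is transverse to $X_{I\cup J}$, and
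$$
T_{I\cup\{j\},J}=\iota^!\,T_{I,J},\qquad P_{I\cup\{j\},\al}=P_{I,\al}\prod_{k=1}^{d_j(\al)}(x_j+kz).
$$
If $d_j(\al)<0$, then $j\in J$, and
$$
T_{I,J}=\iota_*\,T_{I\cup\{j\},J},\qquad P_{I,\al}=P_{I\cup\{j\},\al}\prod_{k=1}^{-d_j(\al)-1}(x_j-kz).
$$
This proves the claim.

Suppose all defects vanish in the types smaller than $\al$, and fix $I$. The defect in type $\al$ vanishes on $X_J$. Add the elements of $I-J$ to $J$ one at a time. By Theorem~\ref{Lef_th}(1), the defect vanishes on $X_{I\cup J}$. Now remove the elements of $J-I$ one at a time. By Theorem~\ref{Lef_th}(2), it vanishes on $X_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main_th}]
Apply Theorem~\ref{SNC_th} with $u_\al=[\cZ]$ for the types $(0,\{a\})$, and $u_\al=0$ for all other types. Write $f^I=J_{X_I}(t^I)$. If $\al$ is balanced, then $P_{I,\al}=1$, so $[f^I_\al]_+$ is the restriction of $u_\al$. Therefore,
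\begin{equation}\label{t_e}
t^I=\sum_{a=1}^n[X_I]_{(0,\{a\})}+\sum_{\al\text{ unbalanced}}\Big[P_{I,\al}(z)\,T_{I,N(\al)}\,f^{N(\al)}_\al\Big]_+ .
\end{equation}

Let $\al=(A,\{1,\ldots,n\})$ with $A$ balanced, and let $c\in A_*(\cM_\al)$ be the coefficient of $z^{-1}$ in $f^\eset_\al$. It is a sum of combs with handles in $\cZ$. The combs whose teeth all come from the first sum in (\ref{t_e}) add up to $[\cM_\al]^\vir$. Every other comb has an unbalanced tooth, so it is supported over $0\in B$. Hence the limit class is $0^!c$.

The fiber of $\cM_\al$ over $0$ is cut out by $\ev_0^*\cZ_0=\sum m_i\,\ev_0^*X_i$. So $0^!c$ is the sum of the Gysin restrictions of $c$ to the $X_i$, with the weights $m_i$. By (\ref{system_e}), the restriction to $X_i$ is the coefficient of $z^{-1}$ in $f^{\{i\}}_\al$. We obtain
\begin{equation}\label{root_e}
[\oM_{0,n+1}(\cZ_0,A)]^{\lim}=\sum_{i\in\cI}m_i\sum_{\beta,\ell}\frac1{\ell!}\big\langle t^{\{i\}}(-\psi),\ldots,t^{\{i\}}(-\psi)\,;\,1\big\rangle_\beta ,
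\end{equation}
where the handles lie in $X_i$ and we take the part of type $\al$.

It remains to expand the teeth. A tooth from the first sum in (\ref{t_e}) is a leg. For an unbalanced type $\al'$, the coefficient $f^{N(\al')}_{\al'}$ has no polynomial part. So it is a sum of combs with handles in $X_{N(\al')}$, teeth $t^{N(\al')}$, and the factor $1/(z-\psi)$ at the point $0$. Since
$$
\Big[\frac{P(z)}{z-\psi}\Big]_+\Big|_{z=-\psi'}=\frac{P(\psi)-P(-\psi')}{\psi+\psi'}\,,
$$
attaching such a tooth to a handle in $X_I$ produces the edge factor (\ref{K_e}). The map $T_{I,N(\al')}$, followed by the diagonal of $X_I$, is the Gysin map of (\ref{edge_e}). Repeating the expansion, we reach each admissible tree. The factors $1/\ell!$ combine to $1/|\Aut(\Gamma)|$, and (\ref{root_e}) becomes (\ref{Formula_e}).
\end{proof}

\begin{example}
Let $\cZ$ be a ruled surface with $\cZ_0=X_1+2X_2+X_3$, a chain of curves with self-intersections $-2,-1,-2$. Let $A$ be the fiber class and $n=0$. Let $\gamma$ restrict to a point on $X_2$ and to zero on $X_1$ and $X_3$. Then $\langle\gamma\rangle^{\cZ_\la}_{0,A}=2$.

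In Corollary~\ref{Num_cr}, the root must be a non-constant curve in $X_2$. A branch of total class $X_2$, $X_1+X_2$, or $X_2+X_3$ has $P=1$, and so $K_e=0$. A branch of total class $X_1+X_3$ or $X_1+X_2+X_3$ would start in the empty stratum $X_{\{1,3\}}$. One tree remains: a root of class $2X_2$, with two branches of classes $X_1$ and $X_3$. On each of its edges $P=-z^2$, so $K_e=\psi'-\psi$. The tree contributes
$$
m_2\,\big\langle\pt,\tau_1(\pt),\tau_1(\pt)\big\rangle^{\P^1}_{0,2}=2\cdot1 .
$$
\end{example}

%--------------------------------------------------------------------
\section{Comments on log maps and vanishing cohomology}\label{Comments_s}

We first relate Theorem~\ref{Main_th} to the logarithmic theory.

\begin{proposition}\label{log_prp}
If the degeneration is semistable, the right-hand side of (\ref{Formula_e}) is the pushforward of the virtual class of the space of genus zero stable log maps into $\cZ_0$, with trivial contact orders at the marked points.
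\end{proposition}

\begin{proof}
The space of stable log maps to $\cZ/B$ is proper over $B$. It carries a virtual class whose Gysin restriction to each fiber is the virtual class of that fiber \cite{GS,ACGS}. Away from $0$, this space and its virtual class are $\oM_{0,n+1}(\cZ,A)$ and its virtual class. So the pushforward of the log class differs from $[\oM_{0,n+1}(\cZ,A)]^\vir$ by a cycle supported over $0$. Now apply $0^!$.
\end{proof}

\noindent
In particular, (\ref{Formula_e}) evaluates the sum over rigid tropical curves in \cite{ACGS}. The individual terms of the two sums do not correspond. The maps in $\oM_\Gamma$ satisfy no tangency conditions and need not lift to log maps.\\

\noindent
Corollary~\ref{Num_cr} only allows insertions that extend over the central fiber. The remaining invariants are obtained by applying it to a fiber power, a device of a kind also used in \cite{MR}.

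\begin{proposition}\label{van_prp}
Let $X=\cZ_\la$. The class
$$
\Theta=\ev_*\Big(\prod_a\psi_a^{k_a}\cap[\oM_{0,n+1}(X,A)]^\vir\Big)\in H^*(X^{n+1})
$$
is determined by finitely many instances of Corollary~\ref{Num_cr}, for one normal crossings degeneration of $X^{n+2}$.
\end{proposition}

\begin{proof}
Resolve the $(n+2)$-fold fiber power of $\cZ$ over $B$, without changing it away from $0$, to obtain a normal crossings degeneration $\mathcal Y$. Write its smooth fiber as $X\times X^{n+1}$. Let $\Delta_a\in H^*(\mathcal Y)$ be the class of the closure of the diagonal between the first factor and the $a$-th factor of $X^{n+1}$.

Let $\theta\in H^*(X^{n+1})$ be invariant under the monodromy of $B-\{0\}$. By the global invariant cycle theorem \cite{D}, its pullback to $X\times X^{n+1}$ extends to $\mathcal Y$. The space of stable maps of class $(A,0)$ is $\oM_{0,n+1}(X,A)\times X^{n+1}$, with the product virtual class. Hence
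$$
\int_{X^{n+1}}\theta\,\Theta=\big\langle\tau_{k_0}(\theta\Delta_0),\tau_{k_1}(\Delta_1),\ldots,\tau_{k_n}(\Delta_n)\big\rangle^{X\times X^{n+1}}_{0,(A,0)} ,
$$
and Corollary~\ref{Num_cr} computes the right-hand side. The class $\Theta$ is monodromy invariant. The monodromy representation is semisimple \cite{D}, so the intersection pairing is non-degenerate on invariant classes. Thus these numbers determine $\Theta$.
\end{proof}

\begin{remark}
Take $n=0$ and push the series of Theorem~\ref{SNC_th} forward by $\ev_0$. We get points of the usual cohomological Givental cones of the strata. If $\cI=\{1,2\}$, then on $X_{\{1,2\}}$ the coefficients $f^{\{1\}}_\al$, $f^{\{2\}}_\al$, and $f^\eset_\al$ are $f^{\{1,2\}}_\al$ multiplied by $[x_2]_{d_2}$, $[x_1]_{d_1}$, and $[x_1]_{d_1}[x_2]_{d_2}$, respectively. Hence
$$
f^\eset_\al\cdot f^{\{1,2\}}_\al=f^{\{1\}}_\al\cdot f^{\{2\}}_\al
$$
there. This is the shape of the Hadamard product identity found in \cite{DKY} for toric complete intersections.
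\end{remark}

\begin{remark}\label{genus_rmk}
In genus $g>0$, the virtual class of the total space restricts on a smooth fiber to $(-1)^g\la_g$ times the virtual class of that fiber, where $\la_g$ is the top Hodge class. So the absolute theory of $\cZ$, on which our argument is built, no longer determines the limit class. We do not know an analogue of (\ref{Formula_e}) in that case.
\end{remark}

%--------------------------------------------------------------------
\section{Conics in a pencil of cubic surfaces}\label{Cubic_s}

In this section, we apply the formula to the degeneration studied in \cite{ACGS} and \cite[Sec.~6]{FT}. A general pencil of cubic surfaces containing a union of three planes has a total space with nine nodes on the central fiber. It has a projective small resolution $\cZ$ in which, for $i<j$, three exceptional curves lie in $X_i$ and meet $X_j$. Thus $X_3$ is a plane, and $X_2$ and $X_1$ are planes blown up at three and six points. We count the conics in a smooth fiber through a general point. The answer should be $27$, one conic for each line.\\

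\noindent
We record a class by its degree in $\P^3$ and by the vector $d=(d_1,d_2,d_3)$. An exceptional curve $e_{ij}\subset X_i$ meeting $X_j$ has degree $0$, $d_i=-1$, and $d_j=1$. A general line in $X_i$ has $d_i=-2$, and its other two entries are $1$. We put the point constraint at the leg $0$, in the interior of $X_3$. The root is then a line or a conic in $X_3$.\\

\noindent
A branch of degree $0$ is a cover of a single curve $e_{ij}$, say of degree $b$. All its vertices have $I_v=\{i\}$, and $K_e=0$ on an edge between two such vertices. So the branch is a single vertex. It can be attached, with non-zero edge factor, only to a vertex in $X_j$ or $X_{\{i,j\}}$. By the mirror formula for $\cO_{\P^1}(-1)$ \cite{Gi},
$$
\ev_*\frac{[\oM_{0,1}(X_i,b\,e_{ij})]^\vir}{z-\psi}=\frac{(-1)^{b-1}(b-1)!}{(b!)^2\,z^b}\,[e_{ij}]+\text{a multiple of }[\pt].
$$
Multiplying by (\ref{P_e}), we find that such a branch acts on a vertex in $X_j$ as the insertion $\tau_0(\pt)$ if $b=1$, and as $-\frac12\tau_1(\pt)$ if $b=2$.\\

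\noindent
Suppose the root is a conic. Then $d=(2,2,-4)$, so the branches have total multiplicity $2$ on the curves $e_{13}$ and total multiplicity $2$ on the curves $e_{23}$. Each of these two groups inserts $\frac92\tau_0(\pt)^2-\frac32\tau_1(\pt)$. The topological recursion relation gives
$$
\langle\pt^5\rangle^{\P^2}_{0,2}=\langle\pt^3,\tau_1(\pt)\rangle^{\P^2}_{0,2}=\langle\pt,\tau_1(\pt),\tau_1(\pt)\rangle^{\P^2}_{0,2}=1 .
$$
So these trees contribute $\frac{81}4-\frac{27}2+\frac94=9$.\\

\noindent
Suppose the root is a line. It moves in a pencil, so it carries at most one branch of degree $0$, which has $b=1$. It also carries one branch of degree $1$. There are three cases.
\begin{itemize}[leftmargin=*]
\item The root meets one of the three curves $e_{13}$. The other branch has $d=(0,-1,1)$, starts in $X_2$, and has $K_e=1$. Its first vertex must sweep out $X_2$, so it is a line carrying one of the three curves $e_{12}$. The contribution is $3\cdot3$.
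\item The root meets one of the three curves $e_{23}$. The other branch has $d=(-1,0,1)$, starts in $X_1$, and has $K_e=1$. It is a single vertex, the strict transform of a line through one of the three points blown up on $X_{\{1,2\}}$. The contribution is $3\cdot3$.
\item The root has a single branch, with $d=(-1,-1,2)$. It starts in $X_{\{1,2\}}$ and is attached at the triple point. If its first vertex has degree $1$, the rest of the branch has $d=(-2,1,1)$, which is not a multiple of $e_{12}$. If its first vertex is constant, it carries a curve $e_{12}$ and misses the triple point. The contribution is $0$.
\end{itemize}
The total is $9+9+9=27$, obtained without any relative invariants or tropical curves.

%--------------------------------------------------------------------
\end{document}
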